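\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\epsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Q}{\mathbb Q}
\newcommand{\KK}{\mathbb K}

\begin{document}

\title{\bf Locality and Universality in\\ Seiberg-Witten Theories with Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, at each order in the general $\Omega$-background, the gravitational corrections of all $N=2$ theories described by a Weierstrass curve are given by one and the same differential polynomial in the gauge coupling $\tau(a)$ and in $\log(da/du)$, with quasimodular coefficients. These polynomials come from a closed recursion that uses no boundary conditions. We prove that they satisfy the holomorphic anomaly equation and the gap condition identically. They therefore solve the B-model of $SU(2)$ theory with $N_f\le4$ for all masses, and of the Argyres-Douglas and Minahan-Nemeschansky theories, at once. We deduce blowup equations for these theories and the behavior of all amplitudes at the conformal points.
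\end{abstract}

\tableofcontents

\section{Introduction}

Huang and Klemm found in \cite{HK} that modularity, the holomorphic anomaly equation \cite{BCOV} and the gap at the dyon points determine the gravitational couplings $F^{(g)}$ of $SU(2)$ theory with $N_f=1,2,3$ flavors. Their procedure is global. The holomorphic ambiguity is a rational function on the $u$-plane, and it has to be fixed anew for each curve from the expansions at all dyon points. Here we show that this step can be removed: the amplitudes are local in the special geometry, and their form does not depend on the theory. We begin by recalling what is known.

The method of \cite{HK} was extended to the general $\Omega$-background in \cite{KW,HK2,HKK}, to five and six dimensions in \cite{HKP}, and to non-Lagrangian theories in \cite{FMP,FGMS}. The gap has been proved for topological recursion on the Painlev\'e I curve \cite{IILZ} and on toric mirror curves \cite{CCFZ}. For general $\e_1,\e_2$, Cheng, Haghighat and Senghaas \cite{CHS} proved existence and uniqueness of the amplitudes of the three rank one Argyres-Douglas families, and their compatibility with decoupling limits. Their all-genus construction also proceeds curve by curve, although at genus two they give a single formula in terms of the Weierstrass invariants.

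The closest earlier work is that of Sakai \cite{Sakai}. He wrote the unrefined amplitudes of the local $\frac12$K3 surface, through genus three, as polynomials in the Eisenstein series and in the derivatives of $\tau$ and $\log(da/du)$. He observed that the same expressions serve for all local del Pezzo surfaces, and conjectured that the structure persists in higher genus.

We establish this structure in all genera, for general $\e_1,\e_2$, and for \emph{arbitrary} functions $g_2(u),g_3(u)$. The main result, Theorem \ref{main}, gives polynomials with rational coefficients,
\begin{equation}
F^{(n,g)}\in\Q[E_2,E_4,E_6]\big[\partial_a^j(2\pi i\tau),\ \partial_a^j\log(da/du)\ :\ j\ge1\big],\qquad n+g\ge2,
\end{equation}
which obey the anomaly equation and the gap whatever curve is inserted. It does the same for the expectation values of all functions of $u$. The conditions on such polynomials are overdetermined already at genus two, so their solvability is the real content of the theorem.

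The proof uses the blowup sum of Nakajima and Yoshioka \cite{NY}, in the B-model form studied in \cite{HSW}. We do not assume any blowup equation. Instead we show that the sum respects the anomaly equation and, separately, the gap, and that its linearization has a local left inverse. The first of these facts is a version of the consistency equation of Sun \cite{Sun}, who checked it to finite order; we prove the case we need to all orders. A related link between blowups and the anomaly appears in \cite{BGMT}.

As in \cite{HK}, the couplings are defined by the anomaly equation and the boundary conditions. We do not prove here that they equal instanton sums \cite{Nekrasov} or Gromov-Witten potentials. All expansions in $\e_1,\e_2$ are formal.

In Section \ref{sec:jets} we turn the anomaly equation and the gap into algebraic conditions and state the main theorem, which is proved in Section \ref{sec:rec}. Section \ref{sec:massive} applies it to theories with massive matter and Section \ref{sec:conf} to superconformal points. The appendix contains the genus two calculation.

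\section{Seiberg-Witten theory for an arbitrary Weierstrass curve}
\label{sec:jets}

\subsection{The special geometry and its jets}

Consider the curve
\begin{equation}
y^2=4x^3-g_2(u)x-g_3(u),\qquad \Delta=g_2^3-27g_3^2\not\equiv0 .
\end{equation}
A frame is a choice of primitive cycle $\alpha$. It defines
\begin{equation}
\omega=\frac{da}{du}=\frac1{2\pi i}\oint_\alpha\frac{dx}{y},\qquad w=\log\omega,\qquad t=\log q=2\pi i\tau=-\partial^2\F_0 .
\end{equation}
Here $\F_0$ is the prepotential, $\partial=\partial_a=\omega^{-1}\partial_u$, and primes will denote $\partial$. We have the classical relations
\begin{equation}\label{gs}
g_2=\frac{E_4}{12\omega^4},\quad g_3=-\frac{E_6}{216\omega^6},\quad \Delta=\frac{\eta^{24}}{\omega^{12}},\quad
X:=\frac{\oint_\alpha x\,dx/y}{\oint_\alpha dx/y}=\frac{E_2}{12\omega^2}.
\end{equation}
Our $X$ is $-3g_3/2g_2$ times the generator $E_2E_4/E_6$ of \cite{HK}. Put $Y=3(2g_2\partial_ug_3-3g_3\partial_ug_2)/2\Delta$. Ramanujan's identities \cite{Zagier} give the Picard-Fuchs system
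\begin{equation}\label{PF}
\partial_ut=\frac Y{\omega^2},\qquad
\partial_uw=XY-\frac{\partial_u\Delta}{12\Delta},\qquad
\partial_uX=-Y\Big(X^2+\frac{g_2}{12}\Big)+\frac{\partial_u\Delta}{6\Delta}X .
\end{equation}

To treat all curves at once we regard $t^{(j)}$ and $w^{(j)}$, $j\ge1$, as independent variables, and introduce the rings
\begin{equation}\label{rings}
\begin{aligned}
\widehat R&=\Q[[q]][\omega^{\pm1}][t^{(j)},w^{(j)}], &
R&=\Q[E_2,E_4,E_6][\omega^{\pm1}][t^{(j)},w^{(j)}],\\
\OO&=\Q[[q]][\omega^{\pm1}][q^{(j)},w^{(j)}], &
J&=\Q[\partial_u^ig_2,\partial_u^ig_3: i\ge0].
\end{aligned}
\end{equation}
The derivation $\partial$ acts on $\widehat R$ by the chain rule and preserves the subrings $R$ and $\OO$. The ring $\OO$ contains the expressions that stay regular when $q$ passes through zero.

The \emph{order} of a monomial is its number of derivatives. Its \emph{degree} is its power of $\omega$ in the presentation \eqref{rings} of $\widehat R$. Thus $\partial_u^ig_2$ and $\partial_u^ig_3$ have order $i$ and degrees $i-4$ and $i-6$. Since $q^jt^{(j)}\in\OO$,
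\begin{equation}\label{tail}
q^N\phi\in\OO\qquad\text{for every $\phi\in\widehat R$ of order $N$.}
\end{equation}

The Jacobian $\partial(g_2,g_3)/\partial(q,w)=\frac43\omega^2\Delta/q$ is a unit of $\Q[[q]][\omega^{\pm1}]$. Hence $\OO$ is also the polynomial ring over $\Q[[q]][\omega^{\pm1}]$ in $\partial_u^jg_2,\partial_u^jg_3$, $j\ge1$. As $E_2,E_4,E_6$ are algebraically independent, so are $X$, $\omega$ and the generators of $J$. By \eqref{gs} and \eqref{PF},
\begin{equation}\label{poles}
\phi\in\Delta^{-N}J[X,\omega^{\pm1}]\qquad\text{for every $\phi\in R$ of order $N$.}
\end{equation}
The \emph{weight}, written ${\rm wt}$, is the power of $\omega$ in this second presentation. So $E_{2j}$, $t^{(j)}$, $w^{(j)}$ have weights $2j$, $-j-2$, $-j$.

The anomaly is measured by $\dd=(12\omega^2)^{-1}\partial_X$, taken at fixed $J$ and $\omega$. From \eqref{PF} one finds $[\partial_X,\partial_u]=-2(\partial_uw)\partial_X+Y\,{\rm wt}$, and therefore
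\begin{equation}\label{comm}
[\dd,\partial]=\frac{t'}{12}\,{\rm wt},\qquad \dd E_2=1,\qquad \dd w'=\frac{t'}{12},\qquad \dd E_4=\dd E_6=\dd\omega=\dd t'=0 .
\end{equation}
Thus $\dd$ preserves $R$, the order and the degree, and lowers the weight by two. It maps $R$ onto $R$, since the finite sum $\sum_j(-1)^jE_2^{j+1}\dd^j\phi/(j+1)!$ is a primitive of $\phi$. Its kernel in weight zero is
\begin{equation}
M=R\cap J[\Delta^{-1}],
\end{equation}
the space of holomorphic ambiguities. It is preserved by $\partial_u$.

\subsection{The anomaly equation and the gap}

Put $p=\e_1\e_2$, $A=\e_1^2+\e_2^2$ and $\sigma=A+p$. Let $P_k$ be the space of rational homogeneous polynomials of degree $k$ in $A$ and $p$. We expand
\begin{equation}
Z=\exp\Big(\frac1p\sum_{k\ge0}\F_k\Big),\qquad \F_k=\sum_{n+g=k}(\e_1+\e_2)^{2n}p^{\,g}F^{(n,g)} ,
\end{equation}
so that $F^{(0,g)}$ is the $F^{(g)}$ of \cite{HK}. The standard genus one data $F^{(0,1)}=-\frac12w-\frac1{12}\log\Delta$ and $F^{(1,0)}=\frac1{24}\log\Delta$ \cite{HK2} combine into
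\begin{equation}\label{F1}
\F_1=A\log\eta-\frac\sigma2\,w,\qquad e^{\F_1/p}=\Delta^{A/24p}\,\omega^{-1/2}.
\end{equation}

The induction will close only if we construct the expectation values $\langle f(u)\rangle=\D f$ along with the amplitudes. Let $f_j=\partial_u^jf$ be new independent variables of order $j$, degree $j$ and weight zero, with $\dd f_j=0$. A \emph{system} consists of
\begin{itemize}
\item elements $\F_k\in P_k\otimes\widehat R$, $k\ge2$, of order $2k-2$ and degree zero;
\item an operator $\D=\sum_{k\ge0}\D_k$ with $\D_0=1$ and $\D_k=\sum_{j=1}^{2k}d_{k,j}\partial_u^j$, where $d_{k,j}\in P_k\otimes\widehat R$ has order $2k-j$ and degree $-j$.
\end{itemize}
We call the pair $(\F_k,\D_{k-1})$ its \emph{level} $k$.

A system is \emph{modular} if its coefficients lie in $R$, have weight zero, and satisfy
\begin{align}
24\,\dd\F_k&=p\,\partial^2\F_{k-1}+\sum_{r=1}^{k-1}\partial\F_r\,\partial\F_{k-r},\label{A1}\\
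24\,\dd(\D_kf)&=p\,\partial^2(\D_{k-1}f)+2\sum_{r=1}^{k}\partial\F_r\,\partial(\D_{k-r}f).\label{A2}
\end{align}
Equation \eqref{A1} is the refined anomaly equation. At $\e_1=-\e_2$ it is the equation of \cite{HK}. Equation \eqref{A2} is its linearization, familiar from Wilson loops \cite{HLW}. At each level the right hand sides involve only lower levels. So these equations can always be solved, and they fix each level up to coefficients in $M$.

Define $\gamma_k\in P_k$ by the Schwinger integrand of a hypermultiplet,
\begin{equation}\label{gamma}
\sum_{k\ge0}\gamma_kz^{2k}=-\frac{p\,z^2}{4\sinh(\e_1z/2)\sinh(\e_2z/2)}=-1+\frac A{24}z^2+\frac{4p^2-7A^2}{5760}z^4+\cdots .
\end{equation}
A system is \emph{gapped} if
\begin{equation}\label{gap}
\F_k-\gamma_k\,\partial^{2k-2}t\in P_k\otimes\OO,\qquad d_{k,j}\in P_k\otimes\OO .
\end{equation}
When $q$ has a simple zero at $a=0$, this gives the usual gap $\F_k=-(2k-3)!\,\gamma_k\,a^{2-2k}+O(1)$. In particular $F^{(g)}=\frac{(-1)^{g-1}B_{2g}}{2g(2g-2)}a^{2-2g}+O(1)$.

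\begin{theorem}\label{main}
The recursion \eqref{rec} below produces a system that is both modular and gapped. Two such systems that agree below level $k$ differ at level $k$ by coefficients in $J$, that is, by polynomials in $g_2,g_3$ and their $u$-derivatives.
\end{theorem}

Counting order and degree shows that there is no such freedom at level two, and that in $\F_3$ it consists of multiples of $\partial_u^4g_2$. We will see that it has no effect on the amplitudes of four-dimensional theories.

\subsection{The residual ambiguity and local integration}

The second statement of the theorem follows from the next lemma.

\begin{lemma}\label{lem:J}
$M\cap\OO=J$.
\end{lemma}
\begin{proof}
Clearly $J\subset M\cap\OO$. Write an element of $M\cap\OO$ as a polynomial in $\partial_u^jg_2,\partial_u^jg_3$, $j\ge1$. Its coefficients lie in $\Q[g_2,g_3,\Delta^{-1}]$ and also in $\Q[[q]][\omega^{\pm1}]$. Their homogeneous parts are thus $\omega^{-m}$ times modular forms of weight $m$ that are holomorphic at the cusp. These are polynomials in $g_2,g_3$.
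\end{proof}

We also need to undo $\partial_u$ without leaving $M$ or $\OO$. The ring $\widehat R$ is freely generated over $\Q[[q]][\omega^{\pm1}]$ by $\partial_u^jt,\partial_u^jw$, $j\ge1$. Let $K$ be the derivation that kills $\Q[[q]][\omega^{\pm1}]$ and acts by
\begin{equation}\label{K}
K\,\partial_u^j\phi=j(j-1)\,\partial_u^{j-1}\phi,\qquad \phi=t,w .
\end{equation}
For $N\ge1$ put
\begin{equation}
I_N=\sum_{j=1}^{N+1}\frac{(-1)^{j-1}}{\kappa_1\cdots\kappa_j}\,\partial_u^{j-1}K^j,\qquad \kappa_j=j(2N-j+1)\ne0 .
\end{equation}

\begin{lemma}\label{lem:I}
$I_N$ preserves $M$ and $\OO$, lowers order and degree by one, and satisfies $I_N\partial_u\phi=\phi$ for $\phi$ of order $N$.
\end{lemma}
\begin{proof}
On generators one checks that $[K,\partial_u]$ is twice the order. It follows that \eqref{K} holds for every $\phi$ of order zero, in particular for $q,g_2,g_3$. So $K$ preserves $R$, $\OO$ and $J[\Delta^{-1}]$, and it lowers order and degree by one. For $\phi$ of order $N$ the commutator gives $K^j\partial_u\phi=\partial_uK^j\phi+\kappa_jK^{j-1}\phi$. The sum $I_N\partial_u\phi$ therefore telescopes to $\phi$ plus a multiple of $\partial_u^{N+1}K^{N+1}\phi=0$.
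\end{proof}

\section{A recursion without boundary conditions}
\label{sec:rec}

\subsection{The blowup sum}

Let $\KK$ be the ring $\Q[\e_1,\e_2]$ with $\e_1,\e_2$ and $\e_1-\e_2$ inverted. For a function $\phi(\e_1,\e_2)$ write
\begin{equation}
\phi_{(1)}=\phi(\e_1,\e_2-\e_1),\quad \phi_{(2)}=\phi(\e_1-\e_2,\e_2),\quad
T\phi=\frac{\phi_{(1)}}{p_1}+\frac{\phi_{(2)}}{p_2}-\frac\phi p,
\end{equation}
where $p_i=p_{(i)}=p-\e_i^2$. We will use the identities
\begin{equation}\label{ids}
\frac1{p_1}+\frac1{p_2}=\frac1p,\qquad \frac{\e_1}{p_1}=-\frac{\e_2}{p_2}=\frac1{\e_2-\e_1},\qquad \frac{\e_1^2}{p_1}+\frac{\e_2^2}{p_2}=-1,
\end{equation}
as well as $TA=-3$, $T\sigma=-2$, $A_{(1)}-A_{(2)}=\e_1^2-\e_2^2$ and $\sigma_{(1)}=\sigma_{(2)}$.

To any system we attach, for $i=1,2$, the sums
\begin{equation}\label{B}
B_i[f]=\sum_{n\in\mathbb Z+\frac12}(-1)^{n-\frac12}\,(\D_{(i)}f)(a+n\e_i)\,\frac{Z_{(1)}(a+n\e_1)\,Z_{(2)}(a+n\e_2)}{Z(a)} .
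\end{equation}
They are to be read as series in the order, as follows. Taylor's formula gives $\F_0(a+\xi)=\F_0+\xi\F_0'-\frac12\xi^2t-V(\xi)$ with $V(\xi)=\sum_{j\ge3}t^{(j-2)}\xi^j/j!$. By \eqref{ids} the first three terms contribute $q^{n^2/2}$. The undifferentiated $\F_1$ contributes $e^{T\F_1}=\omega\eta^{-3}$. Hence
\begin{equation}\label{B2}
B_i[f]=\omega\,\eta^{-3}\,\Theta\big[e^{S}\,e^{n\e_i\partial}\D_{(i)}f\big],\qquad
\Theta[G]=\sum_{n\in\mathbb Z+\frac12}(-1)^{n-\frac12}q^{n^2/2}G(n),
\end{equation}
\begin{equation}
S=\sum_{i=1}^2\frac1{p_i}\Big[(e^{n\e_i\partial}-1)\F_{1(i)}-V(n\e_i)+\sum_{k\ge2}e^{n\e_i\partial}\F_{k(i)}\Big]-\frac1p\sum_{k\ge2}\F_k .
\end{equation}
The series $S$ starts at order one, and each order is a polynomial in $n$ of the same parity. Jacobi's identity gives
\begin{equation}
\Theta[n^{2j}]=0,\qquad \Theta[n^{2j+1}]=(2q\partial_q)^j\eta^3 .
\end{equation}
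So $B_i[f]$ has only odd orders and has degree one. Each order is linear in the $f_j$, with coefficients in $\KK\otimes\widehat R$.

The first order of $S$ is $S_1=(\e_1+\e_2)\,t'\,(n^3/6-nE_2/24)$. Since $\Theta[n^3]=\frac14E_2\eta^3$, we have $\Theta[S_1]=0$. Thus $B_i[f]=\e_if_1+$ terms of order at least three.

The operator $\D$ is invertible on series in the order. We define the \emph{residuals} $\rho_i^j$ by
\begin{equation}
\D^{-1}B_i[f]=\sum_{j\ge0}\rho_i^jf_j .
\end{equation}
The series $\rho_i^j$ has degree $1-j$.

\subsection{Modularity of the residuals}

\begin{lemma}\label{lem:mod}
For a modular system, every order of $\rho_i^j$ lies in $\KK\otimes M$.
\end{lemma}
\begin{proof}
Let $W=\exp(\sum_{k\ge1}\F_k/p)$. By \eqref{F1} its prefactor is killed by $\dd$ and has weight $-\frac12$, and \eqref{comm} extends to formal powers of $\Delta$ and $\omega$. Equations \eqref{A1} and \eqref{A2} say that $U=W$ and $U=W\D f$ solve
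\begin{equation}\label{heat}
24\,\dd U=p\,\partial^2U,\qquad {\rm wt}\,U=-\tfrac12 .
\end{equation}

We first shift this equation, which gives the generating function form of the anomaly \cite{BCOV}. Let $\phi$ have weight $m$. Insert \eqref{comm} into $[\dd,e^{\xi\partial}]=\int_0^\xi e^{(\xi-s)\partial}[\dd,\partial]e^{s\partial}ds$ and use $e^{\xi\partial}t'=V_{\xi\xi\xi}$. This gives
\begin{equation}\label{shift}
[\dd,e^{\xi\partial}]\phi=\frac1{12}\int_0^\xi V_{\xi\xi\xi}(\xi-s)\,(m-s\partial)\,e^{\xi\partial}\phi\;ds=\frac1{12}\big(mV_{\xi\xi}-V_\xi\partial_\xi\big)e^{\xi\partial}\phi .
\end{equation}
Taking $\phi=t'$, $m=-3$ and integrating three times from $\xi=0$ yields $24\,\dd V=-V_\xi^2$. Also $\partial V=V_\xi-\frac12t'\xi^2$. For $U$ as in \eqref{heat}, the series $\psi(\xi)=e^{-V/p}e^{\xi\partial}U$ therefore satisfies
\begin{equation}\label{psi}
24\,\dd\psi=p\,\psi_{\xi\xi},\qquad \partial\psi=\psi_\xi+\frac{t'\xi^2}{2p}\,\psi .
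\end{equation}

Next, $[\dd,q\partial_q]={\rm wt}/12$ on functions of $\tau$, so $24\,\dd\,\Theta[n^j]=j(j-1)\Theta[n^{j-2}]$. Thus
\begin{equation}\label{theta}
24\,\dd\,\Theta[G]=\Theta[24\,\dd G+\partial_n^2G],\qquad \partial\,\Theta[G]=\Theta[\partial G+\tfrac12t'n^2G].
\end{equation}

Now $\widehat U=WB_i[f]$ equals $\Theta[\Psi]$, where $\Psi=\psi_1(\xi_1)\psi_2(\xi_2)$ is restricted to the line $\xi_l=n\e_l$, and $\psi_l$ obeys \eqref{psi} with $p_l$ in place of $p$. Put $\nabla=\partial_{\xi_1}+\partial_{\xi_2}$. Since $p_l+\e_l^2=p$,
\begin{equation}
24\,\dd\widehat U=\Theta\big[\big(p_1\partial_{\xi_1}^2+p_2\partial_{\xi_2}^2+(\e_1\partial_{\xi_1}+\e_2\partial_{\xi_2})^2\big)\Psi\big]=p\,\Theta[\nabla^2\Psi].
\end{equation}
On the other hand $\partial\Psi=(\nabla+Q)\Psi$ with $Q=\frac12t'(\xi_1^2/p_1+\xi_2^2/p_2)$. On the line, \eqref{ids} gives $Q=-\frac12t'n^2$ and $\nabla Q=0$. Applying \eqref{theta} twice we get $\partial\widehat U=\Theta[\nabla\Psi]$ and $\partial^2\widehat U=\Theta[\nabla^2\Psi]$. Finally $\Theta[n^j]$ has weight $j+\frac12$, and the coefficient of $n^j$ in $\Psi$ has weight $-1-j$. Hence $\widehat U$ solves \eqref{heat}.

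It follows that $B_i[f]$ has coefficients in $\KK\otimes R$ of weight zero, and is annihilated by
\[
\mathcal H=24\,\dd-p\,\partial^2-2\sum_{k\ge1}\F_k'\,\partial .
\]
Write $B_i[f]=\D\rho$. The identity $\mathcal H\D f=0$ remains true when $f$ is replaced by any weight zero element killed by $\dd$, because the $u$-derivatives of such an element are also killed by $\dd$. Suppose the orders of $\rho$ below $N$ are killed by $\dd$. Subtracting them, the order $N$ part of $\mathcal H\D\rho=0$ reads $24\,\dd\rho_N=0$. The lemma follows by induction on $N$.
\end{proof}

\subsection{Regularity of the residuals}

\begin{lemma}\label{lem:reg}
For a gapped system, every order of $\rho_i^j$ lies in $\KK\otimes\OO$.
\end{lemma}
\begin{proof}
Write $\F_k=\gamma_k\partial^{2k-2}t+\mathcal G_k$. Then $\mathcal G_0=0$, $\mathcal G_1=A\log\prod_r(1-q^r)-\frac\sigma2w$, and $\mathcal G_k$ has coefficients in $\OO$ for $k\ge2$. In the $n$-th term of \eqref{B}, the $\mathcal G_k$ and the insertion contribute $\omega\prod_r(1-q^r)^{-3}$ times a series with coefficients in $\KK\otimes\OO$.

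The remaining factor $\ell_n$ comes from \eqref{gamma}. With $z_l=e^{\e_l\partial}$ and $m=n-\frac12$ we have $\log\ell_n=-(z_1z_2)^{1/2}\,b_m\,t$, where
\begin{equation}
b_m=\frac{z_1^m}{(1-z_1)(1-z_2/z_1)}+\frac{z_2^m}{(1-z_1/z_2)(1-z_2)}-\frac1{(1-z_1)(1-z_2)} .
\end{equation}
Here $b_0=0$ and $b_m-b_{m+1}=\sum_{r+s=m}z_1^rz_2^s$ for $m\ge0$. So for $n>0$
\begin{equation}
\ell_n=\prod_{r,s\ge0,\ r+s<m}q\big(a+(r+\tfrac12)\e_1+(s+\tfrac12)\e_2\big).
\end{equation}
For $n<0$ the same holds with $n,\e_1,\e_2$ replaced by their negatives. Thus $\ell_n$ is a product of $n^2/2-1/8$ Taylor series of $q$.

Every term of \eqref{B} therefore has coefficients in $\KK\otimes\OO$, and the $n$-th term is divisible by $q^{n^2/2-1/8}$ in $\widehat R$. At order $N$, the sum of all terms with $n^2/2-1/8\ge N$ is regular by \eqref{tail}, and only finitely many terms remain. So $B_i[f]$ has coefficients in $\KK\otimes\OO$. The operator $\D^{-1}$ preserves this property.
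\end{proof}

\subsection{The recursion}

Fix $k\ge2$ and the levels below $k$. Consider the order $2k-1$ part of $\D^{-1}B_i[f]$, and call its coefficients the $k$-th residuals. Levels above $k$ have order at least $2k$ and do not contribute to them. Level $k$ enters linearly, because $4k-4>2k-1$.

Write level $k$ as $\F_k=o$ and $\D_{k-1}=O=\sum_jo^j\partial_u^j$, with $o^{2k-1}=0$. It contributes $To$ to $S$ at order $2k-2$, and $n\,\partial(o_{(1)}-o_{(2)})/(\e_2-\e_1)$ at order $2k-1$. Its contribution to the argument of $\Theta$ in \eqref{B2} at order $2k-1$ is then
\begin{equation}
(To)\,(n\e_if'+fS_1)+nf\,\frac{\partial(o_{(1)}-o_{(2)})}{\e_2-\e_1}+S_1\,O_{(i)}f+n\e_i\,\partial(O_{(i)}f).
\end{equation}
The terms with $S_1$ drop out, since $\Theta[S_1]=0$. The factor $\D^{-1}$ adds $-O(\e_if_1)$. Collecting the coefficients of the $f_j$, level $k$ contributes to the $k$-th residuals through the linear map $L$ with components
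\begin{equation}\label{L}
\begin{aligned}
L_i^0&=\frac{\partial_u(o_{(1)}-o_{(2)})}{\e_2-\e_1},\qquad\qquad L_i^1=\e_i\big(\partial_uo^1_{(i)}+To\big),\\
L_i^j&=\e_i\big(\partial_uo^j_{(i)}+o^{j-1}_{(i)}-o^{j-1}\big),\qquad 2\le j\le2k-1 .
\end{aligned}
\end{equation}

To invert it, consider for $m\ge1$ the two maps $P_m\to\KK^2$ given by
\begin{equation}
\mathsf A\phi=(\phi_{(1)}-\phi,\ \phi_{(2)}-\phi),\qquad \mathsf B\phi=(\phi_{(1)}-\phi_{(2)},\ T\phi).
\end{equation}
Both are injective. A polynomial with $\phi_{(1)}=\phi$ does not depend on $\e_2$, and one with $\phi_{(2)}=\phi$ does not depend on $\e_1$. So $\mathsf A\phi=0$ forces $\phi$ to be constant, hence zero. If $\phi_{(1)}=\phi_{(2)}$, then $T\phi=(\phi_{(1)}-\phi)/p$, so $\mathsf B\phi=0$ implies $\mathsf A\phi=0$. Fix $\Q$-linear left inverses $\mathsf A^-,\mathsf B^-:\KK^2\to P_m$, for instance by interpolation at finitely many rational points.

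Given an array $r=(r_i^j)$ with the orders and degrees of the $k$-th residuals, define $\Lambda r=(o,o^j)$ by $o^{2k-1}=0$ and
\begin{equation}\label{Lambda}
\begin{aligned}
o^{j-1}&=\mathsf A^-\Big(\frac{r_1^j}{\e_1}-\partial_uo^j_{(1)},\ \frac{r_2^j}{\e_2}-\partial_uo^j_{(2)}\Big),\qquad j=2k-1,\dots,2,\\
o&=\mathsf B^-\Big((\e_2-\e_1)\,I_{2k-2}\,r_1^0,\ \frac{r_1^1}{\e_1}-\partial_uo^1_{(1)}\Big).
\end{aligned}
\end{equation}
Here $\mathsf A^-$ takes values in $P_{k-1}$ and $\mathsf B^-$ in $P_k$. By Lemma \ref{lem:I} and \eqref{L} we have $\Lambda L=1$. Moreover $\Lambda$ produces the orders and degrees required of level $k$, and it preserves the property of having coefficients in $M$, or in $\OO$.

The recursion is now the following. Let $r$ be the $k$-th residuals computed from the lower levels alone, with level $k$ set to zero. Then put
\begin{equation}\label{rec}
\boxed{\ (\F_k,\D_{k-1})=-\Lambda\,r\ }
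\end{equation}
It involves neither the anomaly equation nor a boundary condition.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the levels below $k$ are modular and gapped; for $k=2$ there is nothing to assume. Let $\Sigma$ be any system extending them. Denote its level $k$ by $\Sigma_k$ and its $k$-th residuals by $r_\Sigma$. Then $r_\Sigma=r+L\Sigma_k$, and so
\begin{equation}\label{key}
-\Lambda r=\Sigma_k-\Lambda r_\Sigma .
\end{equation}

First take for $\Sigma$ a modular extension, which exists because $\dd$ is onto. By Lemma \ref{lem:mod}, $\Lambda r_\Sigma$ has coefficients in $M$. Hence $-\Lambda r$ lies in $R$, has weight zero, and solves the anomaly equations at level $k$.

Then take the gapped extension with $\F_l=\gamma_l\partial^{2l-2}t$ and $\D_{l-1}=0$ for all $l\ge k$. By Lemma \ref{lem:reg}, $\Lambda r_\Sigma$ has coefficients in $\OO$. Hence $-\Lambda r$ satisfies \eqref{gap}. This completes the induction. The statement on uniqueness is Lemma \ref{lem:J}.
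\end{proof}

\subsection{Genus two}

Level two is unique, and it is quickest to obtain it from the two conditions directly. The calculation in the appendix gives
\begin{equation}\label{F2}
\begin{aligned}
\F_2={}&\frac{\sigma E_2}{96}\big(\sigma w'^2-2pw''\big)-\frac{\sigma^2}{576}(E_2^2-E_4)\,t'w'+c_4\,t''+c_5\,t'^2,\\
5760\,c_4={}&5p(2A+p)E_2^2-(7A^2+10Ap+p^2)E_4,\\
207360\,c_5={}&5(3A^2+12Ap+5p^2)E_2^3-3(31A^2+60Ap+13p^2)E_2E_4\\
&+2(39A^2+60Ap+7p^2)E_6 .
\end{aligned}
\end{equation}
At $\e_1=-\e_2$, that is $A=-2p$, this reduces to the genus two expression of \cite{Sakai},
\begin{equation}\label{F2sd}
\begin{aligned}
F^{(2)}={}&\frac{E_2}{96}(2w''+w'^2)-\frac{E_2^2-E_4}{576}\,t'w'-\frac{5E_2^2+3E_4}{1920}\,t''\\
&-\frac{35E_2^3+51E_2E_4-86E_6}{207360}\,t'^2 .
\end{aligned}
\end{equation}

\section{Theories with massive matter}
\label{sec:massive}

We now insert polynomials $g_2(u),g_3(u)$ with
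\begin{equation}
\mu:=\max\big(\tfrac14\deg g_2,\ \tfrac16\deg g_3\big)\le1 .
\end{equation}
The $SU(2)$ theories with $N_f\le4$ have $\mu=\frac12$ \cite{SW}. The mass deformed Argyres-Douglas \cite{APSW} and Minahan-Nemeschansky \cite{MN} theories have $\mu<1$, and the curves of the five- and six-dimensional theories have $\mu=1$. The substitution is made in the presentation \eqref{poles}, keeping $X$ as a variable, so it commutes with $\partial$ and $\dd$.

\subsection{The boundary conditions}

Near any point of $\mathbb P^1$ with local coordinate $s$, the $j$-invariant is meromorphic. So there is an \emph{adapted} frame, in which either $q$ is $s^n$ times a unit with $n>0$, or $\tau$ is a convergent series in $s^{1/6}$ with limit $\tau_*$ in the upper half plane. Since $\omega^{12}=\eta^{24}/\Delta$, the period $\omega$ is then a power of $s^{1/12}$ times a unit of $\mathbb C\{s^{1/12}\}$.

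\begin{theorem}\label{global}
For $\mu\le1$ and $k\ge2$, the amplitudes of Theorem \ref{main} have the following properties.
\begin{enumerate}
\item[(a)] They solve \eqref{A1}, and $\Delta^{2k-2}\F_k$ is a polynomial in $X$, $u$ and the coefficients of $g_2,g_3$, of degree at most $3k-3$ in $X$.
\item[(b)] Near a fibre of type $I_n$, which may split into dyon points $a_1,\dots,a_n$ as the coefficients vary, one has in the frame of the vanishing cycle
\[
\F_k=-(2k-3)!\,\gamma_k\sum_{i=1}^n(a-a_i)^{2-2k}+\text{holomorphic},
\]
with a remainder that is jointly holomorphic in $a$ and the coefficients.
\item[(c)] In the adapted frame at infinity, $\F_k=O\big(|u|^{-(1-\mu)(2k-2)}\big)$.
\item[(d)] Suppose all singular fibres at finite $u$ are of type $I_n$. Any solution of \eqref{A1} with coefficients in $\mathbb C[u,\Delta^{-1},X]$ that has these gaps and is bounded at infinity equals $\F_k$ up to a constant at each $k$. If $\mu<1$ and the solution vanishes at infinity, the constants are zero.
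\end{enumerate}
\end{theorem}
\begin{proof}
(a) Polynomiality is \eqref{poles} in weight zero. Elements of $R$ of order $N$ and degree zero have weight at least $-3N$, so $\dd^{3k-2}\F_k=0$.

(b) The map $(q,\omega)\mapsto(g_2,g_3)$ is locally invertible at $q=0$. So $q$ and $\omega\ne0$ are holomorphic in $u$ and the coefficients, and $a$ is a local coordinate. By Weierstrass preparation, $q$ is a unit times $\prod_i(a-a_i)$. Now apply \eqref{gap}. The power series in $q$ that occur there converge, being combinations of quasimodular forms and powers of $q$.

(c) Put $s=1/u$. As $E_4$ and $E_6$ have no common zero, \eqref{gs} shows that $\omega$ is $s^\mu$ times a unit. Thus $\partial$ is a unit times $s^{1-\mu}\,s\partial_s$, and $t^{(j)},w^{(j)}=O(|s|^{j(1-\mu)})$. The Eisenstein series stay bounded, and $\F_k$ has order $2k-2$ and degree zero.

(d) Only derivatives of the lower amplitudes enter \eqref{A1}. By induction, the difference of two solutions at order $k$ is independent of $X$, so it is a rational function of $u$. By (b) it has no poles, and by (c) it is constant. The constant vanishes if both solutions tend to zero.
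\end{proof}

Part (d) identifies our polynomials with the amplitudes of \cite{HK} and with their refinements. A generic curve with $\deg g_2\le3$ and $\deg g_3\le5$ has only $I_1$ fibres at finite $u$. By (a) and (d), the amplitudes of \emph{every} curve with $\mu<1$ are therefore independent of the choices made in the recursion. They also have no poles in the masses at fixed $u$ with $\Delta(u)\neq0$, not even where mutually non-local dyons collide.

Scaling limits need no separate argument. Under $u=\lambda\tilde u$, $g_2=\kappa^4\tilde g_2$, $g_3=\kappa^6\tilde g_3$, $X=\kappa^2\tilde X$, homogeneity gives $\F_k=(\kappa/\lambda)^{2k-2}\tilde\F_k$. So the amplitudes commute with any limit in which $\tilde g_2,\tilde g_3$ converge to a curve with $\Delta\not\equiv0$. This covers the decoupling of flavors, the four-dimensional limit, and the Argyres-Douglas limits of the kind treated in \cite{CHS}.

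\subsection{Blowup equations}

The construction did not assume the blowup equations, but they now follow. By Lemmas \ref{lem:J}, \ref{lem:mod} and \ref{lem:reg}, the residuals of our system have coefficients in $\KK\otimes J$.

For $\mu\le1$ the generators of $J$ of positive degree vanish. Those of degree zero, $\partial_u^4g_2$ and $\partial_u^6g_3$, are constants, and they vanish if $\mu<1$. Since $\rho_i^j$ has degree $1-j$, we conclude that $\rho_i^0=0$ and that $\rho_i^1$ is constant, equal to $\e_i$ if $\mu<1$. As $\D$ fixes constants, we obtain in every frame
\begin{equation}
\begin{aligned}
\sum_{n\in\mathbb Z+\frac12}(-1)^{n-\frac12}\,Z_{(1)}(a+n\e_1)\,Z_{(2)}(a+n\e_2)&=0&&(\mu\le1),\\
\sum_{n\in\mathbb Z+\frac12}(-1)^{n-\frac12}\,\big(\langle u\rangle Z\big)_{(1)}(a+n\e_1)\,Z_{(2)}(a+n\e_2)&=\e_1Z(a)&&(\mu<1).
\end{aligned}
\end{equation}
These equations hold in particular for the Minahan-Nemeschansky theories with arbitrary masses.

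\subsection{Comparison for $N_f=1,2,3$}

At weak coupling $t\simeq-2(4-N_f)\log a$ and $w\simeq-\log a$. Then \eqref{F2sd} gives $F^{(2)}\simeq(4N_f-1)/480a^2$. This reproduces the coefficients $\frac1{160},\frac7{480},\frac{11}{480}$, which were found in \cite{HK} from three separate calculations.

For the massless $N_f=1$ theory the genus zero data of \cite{HK} give, to first order in $a^{-6}$,
\begin{equation}
t={\rm const}-6\log a-\frac{15}{16a^6},\qquad w=-\log2a-\frac3{16a^6},\qquad q=-\frac1{256a^6}.
\end{equation}
The $q^0$ and $q^1$ terms of \eqref{F2sd} contribute $-\frac3{128}$ and $\frac{33}{1024}$ to the coefficient of $a^{-8}$. Their sum $\frac9{1024}$ is the two-instanton coefficient listed in \cite{HK}.

\section{Theories at superconformal points}
\label{sec:conf}

Let the fibre at $u=0$ be of type $II$, $III$, $IV$, $I_0^*$, $IV^*$, $III^*$ or $II^*$. Then $\Delta$ vanishes to order $\nu=2,3,4,6,8,9,10$ respectively, and $u$ has dimension $d=12/(12-\nu)$. The first three cases are the $(N_f,1)$ points studied in \cite{HK}.

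The natural frame here is a complex eigencycle of the monodromy. The system \eqref{PF} for $\omega$ and $\omega X$ is linear, so it holds for complex cycles too. We then use \eqref{gs} and \eqref{PF} to define $E_2,E_4,E_6$ and $t'$.

Let $\alpha_0,\beta_0$ be an adapted integral basis, with period $\omega_0$ and modulus $\tau$. For $\alpha=m_1\alpha_0+m_2\beta_0$ put $\chi=m_1+m_2\tau$. Then
\begin{equation}\label{cplx}
\omega=\chi\,\omega_0,\qquad \partial_ut=\chi^{-2}\,\partial_u(2\pi i\tau),\qquad E_2=\chi^2E_2(\tau)+\frac{6m_2}{\pi i}\chi,
\end{equation}
and $E_4,E_6$ are multiplied by $\chi^4,\chi^6$. The monodromy has finite order, so it has an eigencycle with $\chi\to1$ as $u\to0$. For $I_0^*$ we take $\alpha=\alpha_0$. We put $a=\int_0^u\omega\,du$.

\begin{theorem}\label{conf}
In this frame $\F_k$, $k\ge2$, is meromorphic in $u$, with a pole of order at most $\lfloor(2k-2)/d\rfloor$. The limit $C_k=\lim_{u\to0}a^{2k-2}\F_k$ is the value of the universal polynomial at
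\begin{equation}\label{subst}
t^{(j)}=0,\qquad w^{(j)}=(-1)^{j}(j-1)!\,(d-1),\qquad E_4=E_4(\tau_*),\qquad E_6=E_6(\tau_*),
\end{equation}
with $E_2=E_2(\tau_*)$ for $I_0^*$ and $E_2=0$ otherwise. It depends only on the Kodaira type and on $\tau_*$, and it vanishes unless $(2k-2)/d$ is an integer. For the scale invariant curve, $\F_k=C_ka^{2-2k}$ exactly.
\end{theorem}
\begin{proof}
The period $\omega$ is $u^{-\nu/12}$ times a unit of $\mathbb C\{u^{1/12}\}$. Its monodromy is a scalar, so the unit is single valued. Hence $a$ is $u^{1/d}$ times a holomorphic unit, $w=(1-d)\log a$ plus a holomorphic function, and $a\partial=(d+O(u))\,u\partial_u$.

By \eqref{cplx}, $t$ and the $E_{2j}$ are convergent series in $u^{1/12}$. So $a^jt^{(j)}$, $a^jw^{(j)}$, $E_4$ and $E_6$ tend to the values \eqref{subst}. The ratio $X$ is single valued, so $E_2=12\omega^2X$ has monodromy $e^{-2\pi i\nu/6}$. Its limit therefore vanishes unless $\nu=6$.

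Since $\F_k$ has order $2k-2$ and degree zero, this gives the limit $C_k$. By \eqref{poles}, $\F_k$ is single valued, which gives the bound on the pole and the vanishing statement. For the scale invariant curve $\tau$ is constant and $\omega$ is a pure power, so no limit is needed.
\end{proof}

At the $(1,1)$ point $d=\frac65$, and the theorem allows only a simple pole at genus two. This is the behavior observed in \cite{HK}, where a generic ambiguity would have produced a pole of order four.

The theorem also covers the massless $N_f=4$ theory, which has no gap and was left open in \cite{HK}; it was later treated by mass deformation in \cite{HKK}. Here one simply puts $t'=0$ and $w=-\log a$ in the universal polynomials. For example, \eqref{F2} gives
\begin{equation}
\F_2=\frac{\e_1^4+\e_1^2\e_2^2+\e_2^4}{96}\,\frac{E_2}{a^2},\qquad F^{(2)}=\frac{E_2}{32a^2}.
\end{equation}

\section{Future directions}

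We have shown that the holomorphic ambiguity of rank one theories can be fixed once, for all curves together, and that the result is local on the Coulomb branch. We have not found a closed formula for the universal polynomials. The products $\ell_n$ in Lemma \ref{lem:reg} suggest looking for a sum over partitions in which each box is weighted by a shifted value of $q(a)$.

Our argument uses two special features of genus one. The quasimodular form $E_2$ is holomorphic, and the derivative $\eta^3$ of the odd theta function has no zeros. In higher rank one should expect local formulas to have denominators, and we make no claim about that case.

It would also be interesting to know whether the open amplitudes considered in \cite{HK} are local in the same sense, with quasi-Jacobi forms as coefficients.

\appendix
\section{The genus two calculation}

Put $v=-\frac\sigma2w$, so that $\F_1'=\frac A{24}E_2t'+v'$. From \eqref{comm},
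\[
\dd v'=-\frac\sigma{24}t',\qquad \dd v''=-\frac\sigma{24}t''-\frac1{12}t'v',\qquad \dd t''=-\frac14t'^2 .
\]
Write $\F_2=c_1v''+c_2v'^2+c_3t'v'+c_4t''+c_5t'^2$, where the $c_i$ are quasimodular of weights $2,2,4,4,6$. With a dot for $24\,\partial/\partial E_2$, equation \eqref{A1} becomes
\begin{gather*}
\dot c_1=p,\qquad \dot c_2=1,\qquad \dot c_3=2c_1+2\sigma c_2+\frac A{12}E_2,\qquad \dot c_4=\sigma c_1+\frac{pA}{24}E_2,\\
\dot c_5=6c_4+\sigma c_3+\frac{pA}{288}(E_2^2-E_4)+\frac{A^2}{576}E_2^2 .
\end{gather*}
Thus $c_1=pE_2/24$ and $c_2=E_2/24$. Three integration constants remain: multiples of $E_4$ in $c_3$ and $c_4$, and of $E_6$ in $c_5$.

The gap imposes four conditions. The constant terms of $c_3,c_4,c_5$ must be $0,\gamma_2,0$. These fix $c_3=\sigma(E_2^2-E_4)/288$ and the values of $c_4,c_5$ in \eqref{F2}. The fourth condition is that the coefficients of $q$ in $c_4$ and $c_5$ agree, since only the combination $q(t''+t'^2)=q''$ is regular. Both are equal to $-(7A^2+12Ap+2p^2)/24$, as Theorem \ref{main} requires.

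In the same way \eqref{A2} and \eqref{gap} give
\[
\D_1=\frac{E_2}{24}\big(p\,\partial^2-\sigma w'\partial\big)+\frac\sigma{288}(E_2^2-E_4)\,t'\,\partial .
\]

\end{document}
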